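\documentclass[aps,10pt,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Universal quartic scaling in the density of states of disordered solids:
rigorous results in finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations of jammed packings, the non-Debye density of states (DOS)
$D(\omega)\sim\omega^2$ gives way at the lowest frequencies to quasilocalized modes with
$D(\omega)\sim\omega^4$. Existing derivations of the quartic law are phenomenological,
mean-field, or restricted to one coordinate or one dimension. Here we prove that the ground
state of weakly coupled random anharmonic oscillators has $D(\omega)=[A+o(1)]\omega^4$ with
$A>0$, in every dimension $d$, at fixed coupling and uniformly in system size. Coupling the
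oscillators to an elastic medium gives a translationally invariant solid that violates
Debye's law at arbitrarily low frequency for $d\ge6$. We also prove that, for smooth
interactions of any strength with generic local disorder, localized soft modes of ground
states cannot be more abundant than the quartic law allows. For harmonic spheres with such
disorder, a weaker bound still excludes an $\omega^2$ spectrum of localized modes.
\end{abstract}

\maketitle

\paragraph{Introduction--}
Amorphous solids have more soft vibrations than Debye's law, $D(\omega)\sim\omega^{d-1}$,
accounts for. For marginally stable packings, mean-field theories predict
$D(\omega)\sim\omega^2$~\cite{degiuli,FPUZ}. Charbonneau, Corwin, Parisi, Poncet and
Zamponi~\cite{CCPPZ} observed this scaling for harmonic spheres in $d=3$--$7$, down to the
lowest frequencies they could reach, and found the softest modes to be relatively localized.
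Debye behavior was expected to return below a threshold that their data did not resolve.
Other simulations revealed a further regime, $D(\omega)\sim\omega^4$, made of quasilocalized
modes. It is well documented in $d=2$--$4$~\cite{LDB,MSI,KBL}, and there is evidence for it
up to $d=9$~\cite{SMBI}.

The theory of this last regime is incomplete. The soft potential model~\cite{IKP,BGGS} and
Gurarie and Chalker~\cite{GC} derive it for a single coordinate. A minimum of curvature
$\lambda=\omega^2$ carries a Jacobian $\lambda$, and it is the global minimum only if its
cubic coefficient is $O(\lambda^{1/2})$. The curvature thus has density
$\propto\lambda^{3/2}$. Reference~\cite{GC} also treats one-dimensional systems, but in
general it has to assume that soft modes are localized and behave as independent
coordinates. Interactions have been included through phenomenological
arguments~\cite{GPS,Ji}, a replica solution at the transition of a fully connected
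model~\cite{BLRUZ}, and a field theory built around that solution~\cite{Urbani}. Even in the
fully connected model, a complete derivation inside the glass phase is
missing~\cite{PLD}. The universality of the exponent has also been
disputed~\cite{Schirmacher}.

Weak coupling does not remove the difficulty. As $\omega\to0$, any fixed coupling is much
larger than $\omega^2$. The entries of the Hessian are also correlated through a ground
state that depends discontinuously on the disorder. We know of no proof of the quartic law
for an extended interacting system in $d\ge2$.

In this letter we prove three results. Let $\mathcal N(\omega)$ be the mean number of modes
per site with frequency at most $\omega$. As $\omega\to0$,
\begin{equation}\label{eq:summary}
\begin{cases}
D(\omega)=[A+o(1)]\,\omega^4 & \text{weakly coupled oscillators, any } d,\\
\mathcal N(\omega)\asymp\omega^d+\omega^5 & \text{the same with phonons, } d\ge3,\\
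\mathcal N_{\rm loc}(\omega)\le C\omega^5 & \text{localized modes, smooth interactions of any strength.}
\end{cases}
\end{equation}
The second line holds up to a logarithm in $d=5$. For harmonic spheres, whose potential is
not smooth, the third holds with $\omega^4$ in place of $\omega^5$. All three concern ground
states with generic local disorder. The physical mechanism is that of
Refs.~\cite{IKP,GC}. What we add is control of the many-body problem that is uniform in the
system size.

\paragraph{Model description and Hessian--}
Take a connected graph with $N$ sites and degree at most $z$, such as a $d$-dimensional
lattice or the contact network of a packing. Write $|i-j|$ for the graph distance and
$\partial i$ for the neighbors of $i$. As in the soft potential picture, each site carries a
coordinate $x_i\in\mathbb R$, and the energy is
\begin{equation}\label{eq:U}
U(x)=\sum_iV_i(x_i)+\sum_{\langle ij\rangle}J_{ij}x_ix_j,\qquad
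V_i(x)=h_ix+\frac{\kappa_i}{2}x^2+\frac{\tau_i}{6}x^3+\frac{g_i}{24}x^4 .
\end{equation}
The couplings are fixed numbers of either sign, with $|J_{ij}|\le J\le1/z$. The vectors
$\theta_i=(h_i,\kappa_i,\tau_i,g_i)$ are independent. Their common density $p$ is continuous
and positive on $\Theta=[-1,1]^3\times[1,2]$ and vanishes outside. A finite fraction of the
$V_i$ are double wells. Constants $c,C>0$ depend only on $z$ and $p$ unless stated
otherwise.

Let $x$ be the ground state. Force balance at a site of largest amplitude $m$ gives
$m^3/6\le1+2m+m^2/2$, so all $|x_j|\le6$. Likewise, if one site is pinned at $y$ and the
others minimize $U$, then $|x_j|\le\max(6,|y|)$. The minimum energy is concave in $h$, hence
differentiable almost everywhere, so the minimizer is almost surely unique. It is almost
surely nondegenerate by Sard's theorem.

Set $a_j=V_j''(x_j)$ and $t_j=V_j'''(x_j)$, both of which are bounded. The Hessian is
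$H_{jk}=a_j\delta_{jk}+J_{jk}$, and a displacement $u$ costs exactly
\begin{equation}\label{eq:Delta}
\Delta(u)=U(x+u)-U(x)=\frac12\,u\cdot Hu+\sum_j\Big(\frac{t_j}{6}u_j^3+\frac{g_j}{24}u_j^4\Big).
\end{equation}
Since $\Delta(\xi u)\ge0$ for all real $\xi$,
\begin{equation}\label{eq:cubic}
\Big(\sum_jt_ju_j^3\Big)^2\le3\,(u\cdot Hu)\sum_jg_ju_j^4 .
\end{equation}
The normalized eigenvectors of $H$ are $\psi_k$, with eigenvalues $\lambda_k=\omega_k^2$,
and the DOS is $D(\omega)=N^{-1}\E\sum_k\delta(\omega-\omega_k)$.

We now use the ground state itself as a random variable, as in the Kac--Rice
formula~\cite{AT}. The data $(x,a,t,g)$ determine each $\theta_j$, because $V_j$ is the
quartic whose first four derivatives at $x_j$ are $(-\sum_kJ_{jk}x_k,a_j,t_j,g_j)$. The
substitution $h\to x$ has Jacobian $\det H$, and $(\kappa,\tau,g)\to(a,t,g)$ at fixed $x$ has
Jacobian one. The joint density of $(x,a,t,g)$ is therefore
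\begin{equation}\label{eq:KR}
\det H\;\prod_jp(\theta_j)\;\one[\Delta\ge0],
\end{equation}
where $\Delta\ge0$ means $\Delta(u)\ge0$ for all $u$.

Let $\PP_{i,y}$ and $\E_{i,y}$ refer to the ground state with $x_i$ pinned at $y$. Its
Hessian $H^{(i)}$ is $H$ without row and column $i$. Its density is
Eq.~\eqref{eq:KR} with $\det H^{(i)}$, with the product restricted to $j\ne i$, and with
$\Delta(u)\ge0$ required only for $u_i=0$. Define
\[
G(\lambda)=(H^{(i)}-\lambda)^{-1},\qquad v_i(\lambda)=1,\qquad
v_j(\lambda)=-\sum_{k\in\partial i}G_{jk}(\lambda)J_{ki}\quad(j\ne i).
\]
The vector $v=v(0)$ is the linear response to a unit displacement of site $i$. The
associated stiffness is
\[
s=\min_{u_i=1}u\cdot Hu=a_i+\sum_{k\in\partial i}J_{ik}v_k ,
\]
and we have $Hv=se_i$ and $\det H=s\det H^{(i)}$. The density~\eqref{eq:KR} thus contains
the pinned density as a factor. For any $f\ge0$,
\begin{equation}\label{eq:pin}
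\E f=\int_{-6}^{6}\!dy\;\E_{i,y}\int_0^\infty\! s\,ds\int dt_i\,dg_i\;
p(\theta_i)\,\one[\Delta\ge0]\,f .
\end{equation}
This identity is exact on any graph.

We need two properties of the pinned system: its response decays, and its sites are rarely
close to a rearrangement. To express the second, define the margin of site $j\neq i$ as
\begin{equation}\label{eq:margin}
\gamma_j=\inf\{2\Delta(w)/w_j^2:\ w_i=0,\ w_j\ne0\},\qquad 0\le\gamma_j\le a_j\le C .
\end{equation}
The infimum includes rearrangements of any size.

\begin{lemma}\label{lem:decay}
There are $J_0,\lambda_1,C_1>0$ such that, with $\epsilon=C_1J^{1/2}$, for $J\le J_0$,
$0\le\lambda\le\lambda_1$, $|y|\le6$ and $j,k\ne i$,
\[
\E_{i,y}|G_{jk}(\lambda)|^{1/2}\le C\epsilon^{|j-k|},\qquad
\E_{i,y}|v_j(\lambda)|^{1/2}\le C\epsilon^{|i-j|},\qquad
\PP_{i,y}(\gamma_j<r)\le C\sqrt r .
\]
\end{lemma}

\begin{proof}
Condition on all of $(x,a,t,g)$ except $a_j$. Raising $a_j$ by $r$ adds $rw_j^2/2$ to
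$\Delta(w)$, shifts $\theta_j$ by $r(-x_j,1,0,0)$, and leaves every other $\theta_k$
unchanged. The allowed values of $a_j$ therefore form an interval $I=[a_-,a_+]$, and
$\theta_j\in\partial\Theta$ at $a_j=a_+$. On $I$ the factor $\det H^{(i)}$ is affine and
nonnegative, so its maximum is at most twice its mean. The conditional density of $a_j$ is
thus at most $C/|I|$.

By Eq.~\eqref{eq:margin}, $\gamma_j\ge a_j-a_-$. If $|I|\ge\sqrt r$, the conditional
probability of $\gamma_j<r$ is at most $C\sqrt r$. If $|I|<\sqrt r$, then $\theta_j$ lies
within $7\sqrt r$ of $\partial\Theta$, which has probability at most $C\sqrt r$. This proves
the third bound.

We next show that, for a small constant $\lambda_1$ and small $J$,
\begin{equation}\label{eq:dich}
a_-\ge2\lambda_1\qquad\text{or}\qquad|I|\ge1/4 .
\end{equation}
Suppose $a_-<2\lambda_1$ and set $a_j=a_-$. Then $t_j^2\le12\lambda_1$ by
Eq.~\eqref{eq:cubic} with $u=e_j$, and $|V_j'(x_j)|\le6zJ$. Hence $\theta_j$ is within
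$O(J+\sqrt{\lambda_1})$ of $\theta^0(x_j,g_j)$, where
\begin{equation}\label{eq:cusp}
\theta^0(y,g)=(-gy^3/6,\ gy^2/2,\ -gy,\ g)
\end{equation}
lists the coefficients of $g(x-y)^4/24$. Up to errors of the same order, $|\tau_j|\le1$
then implies $|x_j|\le1$, $0\le\kappa_j\le1/2$ and $|h_j|\le1/6$. Raising $a_j$ by $1/4$
therefore keeps $\theta_j$ in $\Theta$, which proves Eq.~\eqref{eq:dich}.

This dichotomy lets us apply the fractional moment method of Aizenman and
Molchanov~\cite{AM} to the correlated $a_j$. Write $\E'$ for the conditional mean. For all
real $\zeta$,
\begin{equation}\label{eq:dec}
\E'\big[|a_j-\lambda|^{1/2}|a_j-\zeta|^{-1/2}\big]\ge c\,\E'|a_j-\zeta|^{-1/2}.
\end{equation}
In the first case of Eq.~\eqref{eq:dich} this follows from $a_j-\lambda\ge\lambda_1$. In the
second, $a_j$ has a bounded density on a fixed interval $[0,a_{\max}]$. It then suffices
that, for a small constant $r$, the region $|a_j-\lambda|<r$ carries at most half of
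$\E'|a_j-\zeta|^{-1/2}$. If $|\zeta|\le2a_{\max}$, the region contributes $O(\sqrt r)$ while
the total is bounded below. If $|\zeta|>2a_{\max}$, the integrand varies by a factor of at
most $\sqrt3$ and the region has probability $O(r)$.

Fix $k$ and let $m_j=\E_{i,y}|G_{jk}(\lambda)|^{1/2}$. These moments are finite. Indeed, at
fixed $N$ the joint density is bounded with compact support, and
$|\det(H^{(i)}-\lambda)|^{-1/2}$ can be integrated over one $a_l$ at a time. By Cramer's
rule, $G_{jk}$ depends on $a_j$ as ${\rm const}/(a_j-\zeta)$. Applying Eq.~\eqref{eq:dec} to
$(a_j-\lambda)G_{jk}=\delta_{jk}-\sum_{l\neq i}J_{jl}G_{lk}$ gives
\[
m_j\le C\delta_{jk}+\epsilon\max_{l\in\partial j\setminus i}m_l .
\]
For $\epsilon\le1/2$ this yields $\max_jm_j\le2C$, and iteration gives the first bound. The
second follows from the definition of $v(\lambda)$.
\end{proof}

At most $z^n$ sites lie at distance $n$ from a given site. All the sums over sites below
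therefore converge uniformly in $N$ once $J_0$ is small enough.

\paragraph{Universal low-frequency scaling--}
We measure the extent of a normalized mode by
$\mathcal L(\psi)=\min_i\sum_je^{|i-j|}|\psi_j|$.

\begin{theorem}\label{thm:main}
There are $J_0,\omega_1>0$, depending only on $z$ and $p$, such that for $J\le J_0$ the mean
spectrum has a density on $(0,\omega_1)$, and
\begin{equation}\label{eq:law}
D(\omega)=[A+o(1)]\,\omega^4\qquad(\omega\to0).
\end{equation}
The error is uniform in $N$, in the graph and in the couplings. The amplitude $A$ is given
by Eq.~\eqref{eq:A}. It lies in $[A_0/2,2A_0]$, and as $J\to0$ it tends uniformly to
\[
A_0=4\sqrt3\int dy\,dg\,\sqrt g\;p\big(\theta^0(y,g)\big)>0 .
\]
Moreover, for $\omega<\omega_1$,
\begin{equation}\label{eq:loc}
N^{-1}\E\sum_k\delta(\omega-\omega_k)\,\mathcal L(\psi_k)^2\le C\omega^4 .
\end{equation}
\end{theorem}

Because of the uniformity, one may take $N\to\infty$ before $\omega\to0$. For uniform $p$,
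$A_0=2\sqrt3(\sqrt2-1)$.

\begin{proof}
\emph{(i) Exact formula and upper bound.}
Share each mode among the sites with weights $\psi_i^8/\|\psi\|_8^8$. These sum to one and
favor the core of the mode. We apply Eq.~\eqref{eq:pin} to the share of site $i$.

Fix the pinned system. A number $\lambda$ outside the spectrum of $H^{(i)}$ is an eigenvalue
of $H$ exactly when $a_i=\lambda-\sum_kJ_{ik}v_k(\lambda)$, and its eigenvector is then
proportional to $v(\lambda)$. This selects a single value of $s$, which satisfies
\begin{equation}\label{eq:s}
s(\lambda)=\lambda\,v(\lambda)\cdot v\le\lambda\|v(\lambda)\|_2^2,\qquad
\frac{ds}{d\lambda}=\|v(\lambda)\|_2^2 .
\end{equation}
The first identity comes from evaluating $v(\lambda)\cdot Hv$ in two ways, and the
inequality from the definition of $s$ as a minimum. An eigenvalue of $H^{(i)}$ admits an
eigenvector of $H$ with $\psi_i\ne0$ for at most one value of $s$, so it does not
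contribute. Changing variables from $s$ to $\lambda$ gives, for any even function $F\ge0$,
\begin{align}
\frac1N\E\sum_k\delta(\lambda-\lambda_k)F(\psi_k)
&=\frac1N\sum_i\int_{-6}^6\!dy\;\E_{i,y}\Big[K_\lambda\,
F\Big(\frac{v(\lambda)}{\|v(\lambda)\|_2}\Big)\Big],\label{eq:exact}\\
K_\lambda&=\frac{\|v(\lambda)\|_2^2}{\|v(\lambda)\|_8^8}\;s(\lambda)
\int dt_i\,dg_i\,p(\theta_i)\,\one[\Delta\ge0]\Big|_{s=s(\lambda)} .\nonumber
\end{align}
Equation~\eqref{eq:cubic} with $u=v(\lambda)$ confines $t_i$ to an interval of length
$2\sqrt{6\lambda}\,\|v(\lambda)\|_2^3$. Since
$\|v(\lambda)\|_8\ge\|v(\lambda)\|_\infty\ge1$,
\begin{equation}\label{eq:dom}
K_\lambda\le C\lambda^{3/2}\Big(\frac{\|v(\lambda)\|_2}{\|v(\lambda)\|_\infty}\Big)^7
\le C\lambda^{3/2}S_\lambda^7,\qquad
S_\lambda=\sum_je^{|i-j|}\min(1,|v_j(\lambda)|).
\end{equation}
The normalized mode also has $\mathcal L\le S_\lambda$. Because
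$\min(1,|v_j|)^9\le|v_j|^{1/2}$, Minkowski's inequality and Lemma~\ref{lem:decay} give
\[
(\E_{i,y}S_\lambda^9)^{1/9}\le C\sum_{n\ge0}(ze\,\epsilon^{1/9})^n\le C .
\]
With $d\lambda=2\omega\,d\omega$ and $\omega_1^2=\lambda_1$, this proves the existence of
the density and Eq.~\eqref{eq:loc}.

\emph{(ii) Effective potential.}
To evaluate the constraint $\Delta\ge0$ we must account for every rearrangement that a
displacement of site $i$ can trigger. Let $\Phi(\xi)=\min_{u_i=\xi}\Delta(u)$. For
$\theta_i\in\Theta$ the ground state has $|x_i|\le6$, so $\Delta\ge0$ is equivalent to
$\Phi\ge0$ on $[-12,12]$. For $0<|\xi|\le12$ define $Q(\xi)$ by
\begin{equation}\label{eq:Phi}
\Phi(\xi)=\frac s2\xi^2+\frac T6\xi^3+\frac{g_i+Q(\xi)}{24}\xi^4,\qquad
T=t_i+\sum_{j\ne i}t_jv_j^3 .
\end{equation}
The function $Q$ depends on the pinned system but not on $(s,t_i,g_i)$. Introduce the
second-order response $v'$, with $v_i'=0$ and
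$v_j'=-\frac12\sum_{k\ne i}G_{jk}(0)t_kv_k^2$, and set
\[
Q(0)=\sum_{j\ne i}\big(g_jv_j^4+6t_jv_j^2v_j'\big),\qquad
X=\sum_{j\ne i}\frac{n_j}{\gamma_j},\qquad n_j=|v_j|+|v_j'| .
\]
Note that $\sum_{j\ne i}n_j\le CX$. We claim that
\begin{equation}\label{eq:Q}
|Q(0)|\le C(X^3+X^6),\qquad
|Q(\xi)-Q(0)|\le C|\xi|(X^3+X^6)\quad\text{for }|\xi|\le\min(12,c/X).
\end{equation}

The first bound is immediate. For the second, write a minimizer in $\Phi(\xi)$ as $u^0+w$,
with $u^0=\xi v+\xi^2v'$ and $w_i=0$. For small $c$ and $j\ne i$ we have $|u_j^0|\le1$. The
amplitude bound for pinned systems then gives $|w_j|\le25$. Expanding Eq.~\eqref{eq:Delta},
\[
\Delta(u^0+w)=\Delta(u^0)+\sum_{j\ne i}r_jw_j+\Delta(w)
+\sum_{j\ne i}u_j^0w_j^2\Big(\frac{t_j}2+\frac{g_ju_j^0}4+\frac{g_jw_j}6\Big),
\]
where $r_j=\partial_j\Delta(u^0)$. By Eq.~\eqref{eq:margin}, $w_j^2\le2\Delta(w)/\gamma_j$.
The last sum is thus at most $C|\xi|X\Delta(w)\le\Delta(w)/2$ in absolute value.

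The choice of $v$ and $v'$ cancels the orders $\xi$ and $\xi^2$ in $r_j$, leaving
$|r_j|\le C|\xi|^3(n_j^2+n_j^3)$. Hence $|\sum_jr_jw_j|\le M\sqrt{2\Delta(w)}$, with
$M=\sum_{j\neq i}|r_j|\gamma_j^{-1/2}\le C|\xi|^3(X^2+X^3)$. Minimizing over the value of
$\Delta(w)\ge0$ gives
\[
\Delta(u^0)-M^2\le\Phi(\xi)\le\Delta(u^0).
\]
Finally, $v'\cdot Hv=0$ and $v'\cdot Hv'=-\frac12\sum_jt_jv_j^2v_j'$, so
\[
\Delta(u^0)=\frac s2\xi^2+\frac T6\xi^3+\frac{g_i+Q(0)}{24}\xi^4
+O\big(|\xi|^5(X^3+X^4)\big).
\]
This proves Eq.~\eqref{eq:Q}.

We now bound $X$. We use Lemma~\ref{lem:decay}, the subadditivity of powers smaller than
one, and the Cauchy--Schwarz inequality. First,
\[
\E_{i,y}|v_j'|^{1/8}\le C\sum_{k\ne i}
\big(\E_{i,y}|G_{jk}(0)|^{1/4}\;\E_{i,y}|v_k|^{1/2}\big)^{1/2}
\le C\sum_k\epsilon^{|j-k|/4+|k-i|/2}\le C\epsilon^{|i-j|/4}.
\]
The same bound holds for $v_j$, and $\E_{i,y}\gamma_j^{-1/8}\le C$. The resolvent identity
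gives $v_j(\lambda)-v_j=\lambda\sum_{k\ne i}G_{jk}(\lambda)v_k$. Therefore
\begin{equation}\label{eq:tight}
\E_{i,y}X^{1/16}\le C\sum_{j\ne i}\epsilon^{|i-j|/8}\le C\epsilon^{1/8},\qquad
\E_{i,y}\|v(\lambda)-v\|_1^{1/4}\le C\lambda^{1/4}.
\end{equation}

\emph{(iii) The limit $\lambda\to0$.}
Fix a large $R$ and a small $\beta>0$. Consider the event on which $X\le R$ and
$\|v(\lambda)-v\|_1\le\lambda^{1/2}$. By Eq.~\eqref{eq:tight}, its complement has
probability at most $C(R^{-1/16}+\lambda^{1/8})$. On this event, the limits below hold at
rates that depend only on $R$, $\beta$, $z$ and $p$.

By Eq.~\eqref{eq:s}, $s(\lambda)/\lambda\to\|v\|_2^2$. Put $g=g_i$, $T=\sqrt s\,\tilde T$
and $\xi=\sqrt s\,\tilde\xi$. The condition $\Phi\ge0$ becomes
\begin{equation}\label{eq:scaled}
12+4\tilde T\tilde\xi+[g+Q(\xi)]\,\tilde\xi^2\ge0\qquad\text{for all }|\xi|\le12 .
\end{equation}
Taking $\tilde\xi=\pm1$ shows that $|\tilde T|\le C_R$, a constant depending on $R$. Let
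$Q_-=\inf_{|\xi|\le12}Q(\xi)$. There are three cases.

If $g+Q_-\ge\beta$, Eq.~\eqref{eq:scaled} holds automatically for
$|\tilde\xi|\ge4C_R/\beta$. In the remaining range $Q(\xi)\to Q(0)$ by Eq.~\eqref{eq:Q}. The
allowed interval of $\tilde T$ thus converges to $\tilde T^2\le3[g+Q(0)]$.

If $g+Q_-\le-\beta$, Eq.~\eqref{eq:Q} provides a point with $g+Q(\xi)\le-\beta/4$ and with
$|\xi|$ bounded below in terms of $R$ and $\beta$. For small $s$, Eq.~\eqref{eq:scaled}
fails there for all $|\tilde T|\le C_R$.

The remaining values of $g$ have measure at most $2\beta$.

For allowed $\tilde T$, $\theta_i$ tends to its value $\theta^*$ at $s=T=0$. Hence
$p(\theta_i)\to p(\theta^*)$, unless $\theta^*$ is within $\beta$ of $\partial\Theta$. The
components of $\theta^*$ are affine in $g$, with slopes $(-y^3/6,y^2/2,-y,1)$. For
$|y|\ge\beta^{1/4}$ this exception therefore concerns a set of $g$ of measure
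$O(\beta^{1/4})$.

Now let $\lambda\to0$, then $\beta\to0$, then $R\to\infty$. We find that
$\lambda^{-3/2}K_\lambda$ converges in measure, with respect to $dy\,\PP_{i,y}$, to
\[
K_*=2\sqrt3\,\frac{\|v\|_2^5}{\|v\|_8^8}\int_1^2dg\;p(\theta^*)\,
\one[g+Q_->0]\,\sqrt{g+Q(0)} .
\]
Since $G(0)$ is positive, $g+Q(0)\le2\|v\|_2^4$, and so $K_*\le CS_0^7$. Together with
Eq.~\eqref{eq:dom}, this bounds the moments of order $9/7$ of both $K_*$ and
$\lambda^{-3/2}K_\lambda$. The convergence therefore holds in the mean, uniformly in $i$,
the graph and the couplings. Equation~\eqref{eq:exact} with $F=1$ gives Eq.~\eqref{eq:law},
with
\begin{equation}\label{eq:A}
A=\frac2N\sum_i\int_{-6}^6dy\;\E_{i,y}K_* .
\end{equation}
As $J\to0$, Eq.~\eqref{eq:tight} gives $X\to0$ in probability. Then $\|v-e_i\|_1\to0$,
$\sup|Q|\to0$ by Eq.~\eqref{eq:Q}, and $\theta^*\to\theta^0(y,g)$. The same moment bound
gives $A\to A_0$ uniformly. Reducing $J_0$ ensures $A_0/2\le A\le2A_0$.
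\end{proof}

The model~\eqref{eq:U} has no phonons. To include them, place it on a periodic cubic lattice
with $N=L^d$ sites, add a displacement field $\mathbf u$, and let each oscillator act as a
center of dilatation:
\begin{equation}\label{eq:Utot}
U_{\rm tot}=U(x)+\frac\mu2\|{\rm curl}\,\mathbf u\|^2
+\frac B2\|{\rm div}\,\mathbf u-\alpha(x-\bar x)\|^2 .
\end{equation}
Here $\mu,B>0$ are elastic moduli, $\alpha$ is arbitrary, and all masses are one.
Subtracting the spatial mean $\bar x$ lets the volume adjust. The components of $\mathbf u$
live on the bonds. With $\hat q^2=\sum_\nu4\sin^2(q_\nu/2)$, the squared norms of the lattice
curl and divergence are $\sum_q\hat q^2|\hat{\mathbf u}_q|^2$, restricted to the transverse
and longitudinal parts respectively. The energy is invariant under translations of
$\mathbf u$, and the soft modes hybridize with longitudinal sound. As in isotropic
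elasticity~\cite{Eshelby}, centers of dilatation have no static elastic interaction, so the
ground state $x$ is unchanged.

\begin{theorem}\label{thm:phonon}
Let $d\ge3$ and $J\le J_0$. For small $\omega$, every limit point of $\mathcal N(\omega)$ as
$L\to\infty$ satisfies
\[
c\,(\omega^d+\omega^5)\le\mathcal N(\omega)\le C(\omega^d+\omega^5),
\]
with an extra factor $\ln(1/\omega)$ in the upper bound if $d=5$. The constants may also
depend on $\mu$, $B$ and $\alpha$.
\end{theorem}

\begin{proof}
Let $\phi$ be the variation of $x$, let
$\chi={\rm div}\,\delta\mathbf u-\alpha(\phi-\bar\phi)$, and let $\lambda=\omega^2$. The $d$
uniform translations are negligible. Transverse modes decouple and contribute a term of
order $\omega^d$. In the remaining sector, the Hessian form and the squared norm are
\[
\phi\cdot H\phi+B\|\chi\|^2\qquad\text{and}\qquad
\|\phi\|^2+\sum_{q\ne0}|\hat\chi_q+\alpha\hat\phi_q|^2/\hat q^2 .
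\]
Take $\chi=0$ and $\phi$ in the span of the $\psi_k$ with $\lambda_k\le\lambda$. The
min--max principle and Theorem~\ref{thm:main} give the lower bound.

For the upper bound, use
$|\hat\chi+\alpha\hat\phi|^2\le2|\hat\chi|^2+2\alpha^2|\hat\phi|^2$, which decouples $\chi$
from $\phi$. The field $\chi$ contributes the $O(N\omega^d)$ wave vectors with
$\hat q^2\le2\lambda/B$. Let $\Gamma$ be the Fourier multiplier
$\Gamma_q=\lambda(1+2\alpha^2/\hat q^2)$, with $\Gamma_0=\lambda$. The field $\phi$
contributes the number $n$ of singular values of $Z=\Gamma^{1/2}H^{-1/2}$ that are at least
one.

We bound $n$ by Cwikel's decomposition~\cite{Cwikel}. Split $Z$ into blocks with
$\Gamma_q\in(4^{m-1},4^m]$ and $\lambda_k\in[4^{m+l},4^{m+l+1})$. Each block has norm at
most $2^{-l}$, and blocks with the same $l$ act between mutually orthogonal subspaces. The
blocks with $l\ge2$ thus sum to an operator of norm at most $1/2$. Hence $n$ is at most four
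times the squared Hilbert--Schmidt norm of the rest:
\[
n\le4\sum_q\Gamma_q\sum_{k:\,\lambda_k<64\Gamma_q}\frac{|\hat\psi_k(q)|^2}{\lambda_k}.
\]
For $\lambda_k<\lambda_1$ we use $|\hat\psi_k(q)|^2\le\mathcal L(\psi_k)^2/N$ and
Eq.~\eqref{eq:loc}. For the other modes we use $\sum_k|\hat\psi_k(q)|^2=1$. The mean of the
inner sum is then at most $C\min(1,\Gamma_q^{3/2})$, and
\[
\limsup_{L\to\infty}\frac{\E n}N\le C\int_{|q|<\omega}\frac{\omega^2}{|q|^2}\,d^dq
+C\int_{\omega<|q|<\pi\sqrt d}\frac{\omega^5}{|q|^5}\,d^dq .
\]
Evaluating the two integrals completes the proof.
\end{proof}

For $d\ge6$ the ratio $\mathcal N(\omega)/\omega^d$ diverges as $\omega\to0$. Translation
invariance and positive elastic moduli therefore do not guarantee the final Debye regime
anticipated in Eq.~(1) of Ref.~\cite{CCPPZ}.

\paragraph{Localization--}
Equation~\eqref{eq:loc} shows that the soft modes of the model~\eqref{eq:U} are
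exponentially localized, which the general argument of Ref.~\cite{GC} had to assume.
H\"older's inequality gives $Y\ge\|\psi\|_1^{-2}\ge\mathcal L^{-2}$ for the inverse
participation ratio (IPR) $Y=\sum_i|\psi_i|^4$. By Jensen's inequality, the mean IPR at
frequency $\omega$ stays above a positive constant as $N\to\infty$ and $\omega\to0$.

If only localized modes are counted, an upper bound holds without a lattice and without weak
coupling. Let $W(x)$ be any continuous energy on a compact set $\mathcal C$ of
configurations. For example, $W$ can be the soft-sphere energy of Ref.~\cite{CCPPZ}, at any
$d$ and any density. Let $y_a(x)$ be continuous local observables, each with values in an
interval of length $\ell$. We add generic disorder through
\begin{equation}\label{eq:general}
U(x)=W(x)+\sum_a\sum_{m=1}^3\theta_{am}\,y_a(x)^m .
\end{equation}
The $\theta_{am}$ are independent of one another and of $W$, $\mathcal C$ and the $y_a$.
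Their densities are at most $\bar p$, and their amplitude can be any fixed small number. If
$y_a$ is a bounded function of the local density around particle $a$, the added term is a
random embedding energy. It preserves translation invariance, and hence the phonons.

For a global minimizer $x$ and a unit vector $\psi$, set $f(\xi)=U(x+\xi\psi)-U(x)$ and
$y(\xi)=y_a(x+\xi\psi)$. We call $a$ an \emph{$(\omega,b)$-soft spot} if, for some such $x$
and $\psi$, both functions are defined and $C^2$ near $\xi=0$, with
\[
f''(0)\le\omega^2,\qquad|y'(0)|\ge b .
\]
The vector $\psi$ need not be an eigenmode. The definition therefore also detects a soft
core whose weight is spread over many eigenmodes by hybridization. We call the spot
\emph{$\Lambda$-regular} if, in addition, for all $|\xi|\le\omega$ the point $x+\xi\psi$
lies in $\mathcal C$ and
\begin{equation}\label{eq:regular}
f(\xi)+f(-\xi)\le\Lambda\omega^4,\qquad|y''(\xi)|\le\Lambda .
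\end{equation}

By Taylor's theorem, Eq.~\eqref{eq:regular} follows from bounds on $f''''$ and $y''$. For
finite-range $C^4$ pair potentials and observables with bounded $\theta_{am}$, these bounds
are independent of $N$ whenever the particles keep a fixed minimum separation, because
$\sum_i|\psi_i|^4\le1$. For harmonic spheres the same is true if the displacement closes no
new contact, since breaking a contact only lowers the energy relative to a two-sided spring.

\begin{theorem}\label{thm:general}
There is a numerical constant $C$ such that, for every $W$ and every $a$,
\begin{align}
\PP[a\text{ is an }(\omega,b)\text{-soft spot}]
&\le C\ell\,\bar p^{\,2}\,b^{-4}\,\omega^4,\label{eq:gen4}\\
\PP[a\text{ is a }\Lambda\text{-regular }(\omega,b)\text{-soft spot}]
&\le C\ell\,\bar p^{\,3}\Lambda^3b^{-7}\,\omega^5\qquad(\omega\le b/\Lambda).\label{eq:gen5}
\end{align}
\end{theorem}

The proof rests on a volume estimate in the spirit of quantitative Sard
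theorems~\cite{Yomdin}. It requires no regularity of the effective potential, so it is
insensitive to avalanches.

\begin{lemma}\label{lem:flat}
Let $F$ be any function from an interval of length $\ell$ to $\mathbb R\cup\{+\infty\}$.
Consider the $\theta\in\mathbb R^n$ for which $F(y)+\sum_{m=1}^n\theta_my^m$ is finite and
varies by at most $\eta$ on some subinterval of length $2\delta$. They lie in a set of
volume at most $C_n\ell\,\eta^n\delta^{-1-n(n+1)/2}$.
\end{lemma}

\begin{proof}
Each such subinterval contains a cell $[k\delta,(k+1)\delta]$ with integer $k$, and at most
$\ell/\delta$ cells are available. If $\theta$ and $\theta'$ share a cell, $F$ cancels in
the difference, so $\sum_m(\theta_m-\theta_m')y^m$ varies by at most $2\eta$ there. All
norms on polynomials of degree at most $n$ modulo constants are equivalent. After rescaling
the cell, the $m$th Taylor coefficient of this polynomial at $k\delta$ is thus at most
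$C_n\eta\delta^{-m}$ in absolute value. These coefficients are related to $\theta-\theta'$
by a triangular map of determinant one. Each cell therefore accounts for a volume of at most
$\prod_{m=1}^n2C_n\eta\delta^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Condition on everything except $\theta_{a1},\theta_{a2},\theta_{a3}$. Let $F(y)$ be the
minimum of the other terms of Eq.~\eqref{eq:general} over configurations with $y_a=y$, and
let $\Phi(y)=F(y)+\sum_m\theta_{am}y^m$. Then
\[
\min U\le\Phi(y(\xi))\le\min U+f(\xi).
\]
For a regular spot, $f\ge0$ and Eq.~\eqref{eq:regular} give $f\le\Lambda\omega^4$ on
$[-\omega,\omega]$. Also $|y(\omega)-y(-\omega)|\ge2b\omega-\Lambda\omega^2\ge b\omega$.
Lemma~\ref{lem:flat} with $n=3$, $\eta=\Lambda\omega^4$ and $\delta=b\omega/2$ gives
Eq.~\eqref{eq:gen5}.

For a general spot, condition on $\theta_{a3}$ as well and absorb its term into $F$. For all
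small enough $r$, we have $f\le\omega^2r^2$ on $[-r,r]$, and $y$ sweeps an interval of
length at least $br$. Apply Lemma~\ref{lem:flat} with $n=2$, $\eta=\omega^2r^2$ and
$\delta=br/2$. It gives sets $E_r$ of probability at most $C\ell\bar p^{\,2}\omega^4/b^4$,
independently of $r$. The event in Eq.~\eqref{eq:gen4} is contained in
$\liminf_{k\to\infty}E_{1/k}$, and Fatou's lemma completes the proof.
\end{proof}

To express this in terms of the particle IPR of Ref.~\cite{CCPPZ}, take as observables
$\sin(q_0r_i^\nu)$ and $\cos(q_0r_i^\nu)$, where $r_i^\nu$ are the particle coordinates and
$q_0$ is a box wave number of order one. The disorder is then a weak random pinning
potential. A mode with $Y\ge Y_0$ has $|\psi_i|^2\ge Y_0$ for some $i$, so it creates a soft
spot with $b^2=q_0^2Y_0/(2d)$. By Bessel's inequality, one spot serves at most $2d/Y_0$
orthonormal modes. The mean number per particle of modes with $Y\ge Y_0$ and frequency at
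most $\omega$ thus obeys
\begin{equation}\label{eq:Nloc}
\mathcal N_{\rm loc}(\omega)\le C\omega^4\quad\text{in general},\qquad
\mathcal N_{\rm loc}(\omega)\le C\omega^5\quad\text{for $\Lambda$-regular modes},
\end{equation}
with $C$ independent of $N$.

The first bound applies to harmonic spheres whenever their Hessian is defined. If the
mean-field count $\mathcal N\sim\omega^3$ extended to $\omega\to0$ in their ground states,
at most a fraction $O(\omega)$ of those modes could have $Y\ge Y_0$.

The exponent in Eq.~\eqref{eq:gen5} is optimal. The model~\eqref{eq:U} with uniform $p$ is a
case of Eq.~\eqref{eq:general}, with $y_a=x_a$ and $\mathcal C=[-7,7]^N$. By
Theorem~\ref{thm:main} and Markov's inequality, it has on average at least $cN\omega^5$
modes below $\omega$ with $\max_j|\psi_j|\ge1/\mathcal L\ge c$.

\paragraph{Conclusion--}
We have proved the quartic law, with a formula for its amplitude, for an interacting and
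nonconvex model in every finite dimension. With phonons present, the number of soft modes is
of the order of the Debye and quartic terms added together (up to a logarithm in $d=5$), and
the quartic term dominates for $d\ge6$. For smooth interactions of any strength, the same
exponent bounds the density of soft spots. In generic ground states of soft spheres,
$\omega^2$ scaling and localization of the softest modes, the two features reported in
Ref.~\cite{CCPPZ}, cannot both persist as $\omega\to0$.

These results have definite limits. They concern global minima, whereas Ref.~\cite{CCPPZ}
studied minima reached by a quench. They need disorder in the energy function, and the
constants in Theorem~\ref{thm:general} diverge as that disorder vanishes. For sphere
packings we obtain upper bounds only, and we do not derive the intermediate $\omega^2$
window. The lower bounds require weak, short-range static couplings. Coupling the
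oscillators to shear would generate $r^{-d}$ interactions, for which our estimate of $X$
fails. Whether Eq.~\eqref{eq:law} holds exactly in that case remains open.

\end{document}
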